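\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{corollaryAlph}[theoremAlph]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Core metrics, homotopy types and fundamental groups in positive intermediate Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a surgery theorem for positive $k^{th}$ intermediate Ricci curvature which makes no geometric assumption on the set along which the surgery is performed. We deduce that the connectivity obstruction to $k$-core metrics is the only restriction on the homotopy type below the middle dimension, and the only obstruction for linear $S^p$-bundles over arbitrary closed manifolds of dimension at most $p/2$. We also prove the conjecture of Reiser and Wraith on $k$-core metrics for plumbings. Finally, we show that every finite nilpotent group of length $s$ is the fundamental group of a closed Ricci-positive manifold of dimension $s+4$. Together with a theorem of Kapovitch and Wilking, this determines which families of finite groups occur in positive Ricci curvature in a fixed dimension.
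\end{abstract}

\section{Introduction}

The known topological obstructions to positive Ricci curvature are few, and so are the known ways of constructing it. Constructions by surgery traditionally require a very precise model for the metric near the surgery locus, and this limits the topology they can produce. The gap is wider still for the following stronger conditions.

\begin{definition}
A Riemannian $n$-manifold has $Ric_k>0$, where $1\le k\le n-1$, if $\sum_{i=1}^kK(v,e_i)>0$ for all orthonormal vectors $v,e_1,\dots,e_k$.
\end{definition}

Building on work of Perelman \cite{Pe} and Burdick \cite{Bu1} for $k=n-1$, Reiser and Wraith \cite{RW3} approached connected sums through the following notion. We always take $\II$ with respect to the outward normal, so that a Euclidean ball has $\II>0$.

\begin{definition}
A metric of $Ric_k>0$ on a closed manifold $M^n$ is a \emph{$k$-core metric} if the complement of some embedded open $n$-disc has unit round boundary with $\II\geq0$.
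\end{definition}

For $k\ge2$, any connected sum of $n$-manifolds with $k$-core metrics admits $Ric_k>0$ \cite[Theorem A]{RW3}. On the other hand, a theorem of Wu \cite{Wu} implies that a manifold with a $k$-core metric is $(n-k)$-connected \cite[Proposition 1.4]{RW3}. For $k<n-1$, the examples given in \cite{RW3} are spheres, quaternionic projective spaces and the Cayley plane.

Our aim is to show that this obstruction, and also the known obstruction on fundamental groups, are close to being the whole truth. The main tool is the following theorem. We write $D(\xi)$ for the disc bundle of a vector bundle $\xi$, with corners rounded.

\begin{theoremAlph}\label{main}
Let $j\geq1$ and $b\geq j+2$. Let $B$ be either a closed $b$-manifold with $Ric_{b-j}>0$ or the disc $D^b$. Suppose that $B$ is obtained from a compact $b$-manifold $W$ by attaching handles of index at least $j+2$, and let $\xi$ be any vector bundle over $W$ of rank at least $j+2$. Then $M^n=\partial D(\xi)$ admits a metric of $Ric_{n-j}>0$. If $B=D^b$, then $M$ admits an $(n-j)$-core metric.
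\end{theoremAlph}

The handles may be attached in any way, and $\xi$ need not extend over $B$. As a first application, we can decide exactly which sphere bundles of large rank have $k$-core metrics. No curvature assumption is made on the base.

\begin{theoremAlph}\label{bundles}
Let $E^n$ be the total space of a linear $S^p$-bundle over a closed connected $q$-manifold, where $p\geq2q\ge2$. Then $E$ admits a $k$-core metric if and only if it is $(n-k)$-connected.
\end{theoremAlph}

For example, over any homotopy sphere of dimension $q\ge 2$ we can take $k=p+1$, even if the base has no metric of positive scalar curvature. Next, in every dimension, Wu's obstruction is the only restriction on the homotopy type below the middle dimension.

\begin{theoremAlph}\label{types}
Let $1\le k\le n-1$ and let $L$ be a finite $(n-k)$-connected complex of dimension $d<n/2$. Then there is a closed $n$-manifold $M$ with a $k$-core metric and an $(n-d)$-connected map $M\to L$. In particular, $L$ is a homotopy retract of $M$.
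\end{theoremAlph}

Part of the construction also settles the conjecture made in \cite[Remark 4.5]{RW3}. The case of positive Ricci curvature was treated by Burdick \cite{Bu2}.

\begin{theoremAlph}\label{plumbing}
Let $p,q\geq2$ and let $P$ be a plumbing of linear disc bundles according to a tree, with closed base manifolds of dimensions $q+1$ and $p+1$. Suppose that the former admit $k_1$-core metrics and the latter admit $k_2$-core metrics. Then $\partial P$ admits a $k$-core metric whenever $\max\{p+2,p+k_1,q+2,q+k_2\}\le k\le p+q$.
\end{theoremAlph}

This includes sphere bundles over manifolds with core metrics, and their connected sums as in \cite[Corollary E]{RW3}. For $k\ge2$, all $n$-manifolds with $k$-core metrics provided by Theorems \ref{main}--\ref{plumbing} can be summed with one another within $Ric_k>0$.

Finally we turn to manifolds that are not simply-connected. The \emph{length} of a finite nilpotent group is the least number of steps in a central series with cyclic quotients. Kapovitch and Wilking \cite{KW} proved that the fundamental group of a closed $n$-manifold with $Ric>0$ has a nilpotent subgroup of length at most $n$ and index at most $C(n)$. It was long open whether `nilpotent' can be replaced by `abelian'. Bru\`e, Naber and Semola \cite{BNS} showed that it cannot, by means of $9$-dimensional examples based on the finite Heisenberg groups. We show that in fact all finite nilpotent groups occur, in almost the least possible dimension.

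\begin{theoremAlph}\label{groups}
Every finite nilpotent group of length $s$ is the fundamental group of a closed $(s+4)$-manifold of positive Ricci curvature.
\end{theoremAlph}

By \cite{KW}, applied to $(\Z/\ell)^s$ for large primes $\ell$, the number $s+4$ cannot be replaced by any number smaller than $s$.

\begin{corollaryAlph}\label{families}
For a family $\mathcal G$ of finite groups the following are equivalent.
\begin{enumerate}
\item[(i)] There is an $n$ such that each group in $\mathcal G$ is the fundamental group of a closed $n$-manifold of positive Ricci curvature.
\item[(ii)] There are $m$ and $s$ such that each group in $\mathcal G$ has a nilpotent subgroup of index at most $m$ and length at most $s$.
\end{enumerate}
\end{corollaryAlph}

We do not decide whether the connected sum of two arbitrary simply-connected Ricci-positive manifolds admits positive Ricci curvature.

The proof of Theorem \ref{main} rests on an idea of Sha and Yang \cite{SY}: a small sphere with a concave warping function can pay for negative curvature in the base. This was adapted to $Ric_k>0$ in \cite{RW1}. It also underlies the constructions of Hupp, Naber and Wang \cite{HNW} and, in weighted form, those of Reiser and Tripaldi \cite{RT} and of Li \cite{Li}. The last of these gives $Ric>0$ on the product of a homotopy sphere of dimension at least $7$ with a sphere of sufficiently large dimension. What is new here is that we build the neck along an arbitrary submanifold with trivial normal bundle, and stop it at a convex boundary of a kind which allows the next neck to cross it. The sphere is collapsed only at the very end.

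Section 2 collects curvature formulas. In Section 3 we construct the neck and prove the first assertion of Theorem \ref{main}. The results on $k$-core metrics are proved in Section 4, and those on fundamental groups in Section 5.

\section{Preliminaries}

It is convenient to work with $j=n-k$. For a unit tangent vector $v$ let $R_v=R(\cdot,v)v$. A \emph{test space} for $v$ is a subspace $U\subseteq v^\perp$ of codimension $j-1$ in $v^\perp$. We set
\[\rho_j(v)=\min_U\tr_UR_v,\]
where $U$ ranges over all test spaces. An $n$-manifold has $Ric_{n-j}>0$ exactly when $\rho_j>0$. If $\Pi$ is the orthogonal projection onto a subspace $E$, then
\begin{equation}\label{proj}
\tr_U\Pi\geq\dim E-j,\qquad\text{and}\qquad \tr_U\Pi\geq\dim E-j+1\quad\text{if }E\perp v.
\end{equation}

If $R'$ is the curvature tensor of $e^{-2w}g$ and $v'=e^wv$, then the formula for the conformal change of sectional curvature gives
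\begin{equation}\label{conf}
e^{-2w}\tr_UR'_{v'}\geq\tr_U(R_v+\nabla^2w)+\dim U\cdot\bigl(\nabla^2w(v,v)-|dw|^2\bigr).
\end{equation}

Let $(W,g)$ be a Riemannian manifold, $\phi$ a positive function on $W$, and $p\ge0$. We consider the warped product
\[\hat g=g+\phi^2dy^2\quad\text{on }W\times\R^p.\]
For $X\in TW$ and a function $w$ on $W$ we have, with respect to the splitting $TW\oplus\R^p$,
\begin{equation}\label{warp}
\hat R_X=R_X\oplus\Bigl(-\frac{\nabla^2\phi(X,X)}{\phi}\Bigr)\mathrm{Id},\qquad
\hat\nabla^2w=\nabla^2w\oplus\langle\nabla w,\nabla\log\phi\rangle\,\mathrm{Id}.
\end{equation}

\begin{definition}
For fixed $j$ and $p$, the pair $(g,\phi)$ is \emph{positive} if $\hat g$ satisfies $\rho_j(X)>0$ for all unit vectors $X\in TW$.
\end{definition}

If $W^b$ has $Ric_{b-j}>0$, then $(g,1)$ is positive. Indeed, the $j-1$ largest eigenvalues of $R_X$ are then positive, so adjoining $p$ zero eigenvalues does not change $\rho_j(X)$.

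We will use the following gluing theorem.

\begin{theorem}[{\cite[Theorem A]{RW2}}]\label{gluing}
Suppose that two manifolds with $Ric_k>0$ are glued by an isometry of their compact boundaries, and that the sum of the second fundamental forms is positive semi-definite. Then the resulting metric can be smoothed within $Ric_k>0$ in an arbitrarily small neighbourhood of the gluing hypersurface.
\end{theorem}

\section{The neck construction}

\subsection{Admissible pairs}

A compact Riemannian manifold with corners $(W,g_0)$ is a \emph{chamber} if it is locally the part $\{x_1,\dots,x_l\geq0\}$ of an open subset of $\R^b$, carrying a smooth metric invariant under the reflections $x_i\mapsto-x_i$, $i\le l$. We require the faces to be embedded. Closed manifolds and round hemispheres are examples.

A compact submanifold $F\subseteq W$ is \emph{symmetric} if in these charts it is cut out by a reflection-invariant submanifold transverse to all boundary strata. Any properly embedded submanifold can be isotoped to a symmetric one: make it transverse to the strata, and then straighten it in collars of the faces.

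\begin{definition}
A positive pair $(g,\phi)$ is \emph{admissible} if $g=e^{-2u}g_0$, where $(W,g_0)$ is a chamber and the outward normal derivative of $u$ is negative on every face.
\end{definition}

The functions $u$ and $\phi$ are smooth up to the boundary, but have no symmetry. The faces of an admissible pair are strictly convex for $g$ and meet at right angles.

Let $(g,\phi)$ be admissible, and let $F$ be a symmetric submanifold of codimension $m\geq j+2$ with trivial normal bundle. Choose an orthonormal normal frame that is even under the reflections. The normal exponential map of $g_0$ then identifies a neighbourhood of $F$ with the product of $F$ and a ball in $\R^m$, compatibly with the reflections. Let $x$ be the coordinate on $\R^m$ and $r=|x|$. We write
\[\hat g=e^{-2u}(g_0+f^2dy^2),\]
and denote by $g_F,u_F,f_F$ the restrictions of $g_0,u,f$ to $F$.

The first step is to bring the metric into a normal form near $F$. The slowly varying cut-off used for this is a standard device; compare \cite{BH}.

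\begin{lemma}\label{normal}
For every sufficiently large $\Lambda$, the pair can be changed in an arbitrarily small neighbourhood of $F$ so that it satisfies the conditions of admissibility on $W\setminus F$, and so that near $F$ the metric $\hat g$ is a constant multiple of
\begin{equation}\label{model}
e^{-2(u_F+\Lambda r)}\bigl(g_F+dr^2+r^2ds^2_{m-1}+f_F^2dy^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix a cut-off function $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. For small $s>0$ let $\hat g_s$ be obtained by replacing $(g_0,u,f)$ with
\[\chi(r/s)\,(g_0,u,f)+\bigl(1-\chi(r/s)\bigr)(g_F+dx^2,u_F,f_F).\]
The two triples are smooth and agree on $F$. Hence the first derivatives of $\hat g_s$ are bounded independently of $s$, and its second derivatives are $O(1/s)$. There are therefore $c_0,C_0>0$, independent of $s$, such that for unit vectors $X\in TW$ the metric $\hat g_s$ has
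\[\rho_j(X)\geq c_0\ \text{ where }r\geq s,\qquad \rho_j(X)\geq-C_0/r\ \text{ where }r\le s.\]

Since the Christoffel symbols are bounded, the Hessian of $r$ for $\hat g_s$ is $r^{-1}Q+O(1)$, where $Q=dx^2-dr^2$. The form $Q$ is positive semi-definite, and $m-1\geq j+1$ of its eigenvalues are bounded away from zero. By \eqref{proj}, its trace on every test space is at least some $c>0$. Let $w=w(r)$ with $\eta=w'\geq0$. By \eqref{conf}, the metric $e^{-2w}\hat g_s$ satisfies
\begin{equation}\label{gain}
e^{-2w}\rho_j'(X')\geq\rho_j(X)+\frac{c\eta}r-C\bigl(|\eta'|+\eta+\eta^2\bigr),
\end{equation}
with $c$ and $C$ independent of $s$ and $w$.

Let $\Lambda>4C_0/c$. Choose $\epsilon>0$ with $C\epsilon<\min\{c_0,c/4\}$, and a small $r_1$ with $C(1+\Lambda)r_1<c/4$. There is a smooth function $\eta$ with
\[0\le\eta\le\Lambda,\qquad \eta=\Lambda\text{ near }0,\qquad\eta=0\text{ on }[r_1,\infty),\qquad|\eta'|\le\epsilon(1+\eta/r).\]
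To obtain it, smooth $\min\{\Lambda,\delta r^{-\epsilon/2}\}$ and cut it off on $[r_1/2,r_1]$, with $\delta$ sufficiently small. Put $w(r)=-\int_r^\infty\eta$. The right-hand side of \eqref{gain} is then at least
\[\rho_j(X)+\frac{c\eta}{2r}-C\epsilon.\]
This is positive where $r\geq s$. It is also positive where $r\le s$, once $s$ is so small that $\eta=\Lambda$ on $[0,s]$ and $C_0/s>C\epsilon$.

For $r\le s/2$ the metric has the form \eqref{model}. The new $g_0$ is still reflection-invariant. On the faces, the normal derivative of $r$ vanishes and those of $u$ and $u_F$ are negative. Hence the condition on the conformal factor is preserved.
\end{proof}

\begin{proposition}\label{neck}
If $p\geq j+1$, then the complement of a thin open tubular neighbourhood of $F$ carries an admissible pair. It agrees with $(g,\phi)$ outside an arbitrarily small neighbourhood of $F$.
\end{proposition}

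\begin{proof}
After applying Lemma \ref{normal}, we will replace \eqref{model} by
\begin{equation}\label{neckmetric}
e^{-2(u_F+\Lambda r)}\bigl(g_F+dr^2+\beta^2ds^2_{m-1}+f_F^2\,r^{2a}dy^2\bigr),\qquad
\beta(r)=(1-\delta)\bigl(r^{1+\sigma}+\tau r^{-\sigma}\bigr).
\end{equation}
The positive parameters $\delta,a,\sigma,\tau$ are chosen in this order, each sufficiently small in terms of $\Lambda$ and the previous ones. The derivative $\beta'$ has a single zero $r_*$, given by $r_*^{1+2\sigma}=\sigma\tau/(1+\sigma)$, and we use the metric only for $r\geq r_*$. On $[r_*,1]$ we have
\[0\le\beta'\le(1-\delta)(1+\sigma)\le1-\frac\delta2,\qquad
\frac\beta r\le(1-\delta)\Bigl(1+\frac{1+\sigma}\sigma r_*^\sigma\Bigr)\le1,\]
as well as $r\beta'/\beta\le1+\sigma$ and $r^2\beta''=\sigma(1+\sigma)\beta$.

First consider the doubly warped product $dr^2+\beta^2ds_{m-1}^2+r^{2a}dy^2$. Its curvature operator is diagonal. For orthonormal $E,E'$ tangent to the sphere and a unit vector $Y$ tangent to $\R^p$, its sectional curvatures satisfy
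\begin{align*}
r^2K(\partial_r,E)&=-\sigma(1+\sigma)\geq-2\sigma,& r^2K(E,E')&=r^2\frac{1-\beta'^2}{\beta^2}\geq\frac\delta2,\\
r^2K(\partial_r,Y)&=a(1-a)\geq\frac a2,& r^2K(E,Y)&=-a\frac{r\beta'}\beta\geq-2a.
\end{align*}
Let $R^0$ be its curvature tensor, extended by zero in the directions of $F$. Write a unit vector tangent to $W$ as $X=X_F+x_0\partial_r+x_1E$. Let $\Pi_y$ be the projection onto $\R^p$, and $\Pi'$ the projection onto the sphere directions orthogonal to $E$. Then
\[r^2R^0_X\geq-2\sigma(x_0^2+x_1^2)\,\mathrm{Id}+\frac\delta2x_1^2\,\Pi'+\Bigl(\frac a2x_0^2-2ax_1^2\Bigr)\Pi_y.\]
The images of both projections are orthogonal to $X$, and have dimensions $m-2\geq j$ and $p\geq j+1$. Put $n=\dim W+p$. By \eqref{proj}, for every test space $U$,
\begin{equation}\label{nonneg}
r^2\tr_UR^0_X\geq x_0^2\Bigl(\frac a2-2n\sigma\Bigr)+x_1^2\Bigl(\frac\delta2-2pa-2n\sigma\Bigr)\geq0.
\end{equation}

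Now consider the metric in brackets in \eqref{neckmetric}. By \eqref{warp}, its operator $R_X$ differs from $R_X^0$ by $O(1+a/r)$, and the gradient and Hessian of $u_F$ are bounded. These bounds depend only on $g_F,u_F,f_F$. Moreover
\[\nabla^2r=\frac{\beta'}\beta\,\Pi_S+\frac ar\,\Pi_y\geq0,\]
where $\Pi_S$ is the projection onto all sphere directions. Both projections have rank at least $j+1$. By \eqref{proj}, \eqref{conf} and \eqref{nonneg}, the value of $\rho_j$ for \eqref{neckmetric} is at least a positive multiple of
\[\Lambda\Bigl(\frac{\beta'}\beta+\frac ar\Bigr)-C_1\Bigl(\Lambda^2+\frac ar\Bigr),\]
where $C_1$ is independent of $\Lambda\ge1$ and of the four parameters. We take $\Lambda\geq2C_1$. The expression is then positive wherever
\begin{equation}\label{cond}
\frac{\beta'}\beta+\frac ar>2C_1\Lambda.
\end{equation}

Before choosing the four parameters, fix $r_2<\min\{1,(4C_1\Lambda)^{-1}\}$ such that \eqref{model} holds for $r\le r_2$. Inequality \eqref{cond} is clear for $r_*\le r<a/(2C_1\Lambda)$. On $[a/(2C_1\Lambda),r_2]$ it holds for small $\tau$, because there $\beta'/\beta\to(1+\sigma)/r$ uniformly as $\tau\to0$. Thus \eqref{neckmetric} defines a positive pair for $r_*\le r\le r_2$.

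On $[r_2/2,r_2]$ the functions $(\beta,r^a)$ are arbitrarily $C^2$-close to $(r,1)$. We can therefore interpolate there between \eqref{neckmetric} and \eqref{model} without losing positivity. Since $\beta'(r_*)=0$, a further $C^2$-small change makes $\beta$ even about $r_*$. Now $\{r\geq r_*\}$ is a chamber with one additional face $\{r=r_*\}$. The outward derivative of $u_F+\Lambda r$ on this face is $-\Lambda<0$, so the pair is admissible.
\end{proof}

\subsection{Closing up the boundary}

We now collapse the sphere. The construction is modelled on the doubling argument of Gromov and Lawson \cite{GL}.

Let $W$ be compact with smooth, possibly empty, boundary, and let $(g,\phi)$ be a positive pair with $\II_{\partial W}>0$. Let $\xi$ be a Euclidean vector bundle of rank $p+1$ over $W$, with a metric connection. The connection defines a metric $\bar g=g+\phi^2dy^2$ on the total space.

Let $t$ be the distance from $\partial W$. For small $\delta>0$ define $\psi=\psi(t)$ by requiring that $\psi(0)=0$, that $\psi=1$ for $t\geq\delta$, and that $\psi'$ is a constant multiple of $e^{-1/(\delta-t)}$ on $[0,\delta)$. Then $-\psi''\geq\delta^{-2}\psi'\ge0$. The set
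\[M_\epsilon=\{|y|^2=\epsilon^2\psi\}\]
is a smooth closed hypersurface, diffeomorphic to $\partial D(\xi)$.

\begin{proposition}\label{closing}
If $p\geq j+1$, then for small $\delta$ and all sufficiently small $\epsilon$ the hypersurface $M_\epsilon$ has $\II\geq0$, and its induced metric satisfies $\rho_j>0$.
\end{proposition}

\begin{proof}
Put $G=|y|^2-\epsilon^2\psi$. Let $v=X+V$ be tangent to $M_\epsilon$, with horizontal part $X$ and vertical part $V$, so that $V(|y|^2)=\epsilon^2\psi'dt(X)$. Since $|y|^2$ is constant along horizontal curves,
\[\bar\nabla^2|y|^2(v,v)=2\phi^{-2}|V|^2-2V(|y|^2)X(\log\phi)\geq c|V|^2-C\epsilon^2\psi'|dt(X)||X|.\]
The level sets of $t$ near $\partial W$ are uniformly strictly convex, so
\[-\bar\nabla^2\psi(v,v)\geq\psi'\bigl((\delta^{-2}-C)\,dt(X)^2+c|X|^2-C|V|^2\bigr).\]
Here $c,C>0$ do not depend on $\delta$ or $\epsilon$. We fix a small $\delta$ and combine the two estimates. Put $\mu=|y|+\epsilon^2\psi'$, which is positive on $M_\epsilon$. As $|dG|\le C\mu$, we obtain for small $\epsilon$, and with a new $c>0$,
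\[\II(v,v)\geq A(v,v):=\frac c\mu\bigl(|V|^2+\epsilon^2\psi'|X|^2\bigr).\]

Let $|v|=1$. Let $\Pi$ be the projection onto the space of vertical vectors that are orthogonal to both $y$ and $v$. These vectors are tangent to $M_\epsilon$, and they form a space of dimension at least $p-1\geq j$. The form $A-c\mu^{-1}\langle\Pi\,\cdot,\cdot\rangle$ is positive semi-definite. Since the determinant is monotone on positive semi-definite matrices, every tangent vector $w$ satisfies
\[\II(v,v)\II(w,w)-\II(v,w)^2\geq A(v,v)A(w,w)-A(v,w)^2\geq\frac c\mu A(v,v)|\Pi w|^2.\]
The Gauss equation and \eqref{proj} now give, for every test space $U$,
\begin{equation}\label{gauss}
\tr_UR_v\geq\tr_U\bar R_v+\frac{c^2}{\mu^2}\bigl(|V|^2+\epsilon^2\psi'|X|^2\bigr).
\end{equation}

Suppose that the left-hand side is non-positive for some $v$ and $U$ along a sequence $\epsilon\to0$. As $\bar R$ is bounded, so is the last term in \eqref{gauss}. Since $\mu\to0$, it follows that $V\to0$ and $\epsilon^2\psi'=O(\mu^2)$. Hence $\epsilon^2\psi'/|y|\to0$, so the unit normal of $M_\epsilon$ becomes vertical. A subsequence therefore converges to a point of the zero section, a unit vector $X\in TW$ and a test space $U\subseteq TW\oplus\R^p$ with $\tr_U\bar R_X\le0$.

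The zero section is totally geodesic. Horizontal lifts of geodesics are geodesics, so parallel sections of $\xi$ along a geodesic of $W$ are Jacobi fields. Thus $\bar R_X$ is given by the first formula in \eqref{warp}, whatever the connection. This contradicts the positivity of $(g,\phi)$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{main}]
Let $p+1$ be the rank of $\xi$. If $B$ is closed, we start with the given metric and $\phi=1$. If $B=D^b$, we start with $\phi=1$ on a ball of radius $\pi/4$ in the unit sphere $S^b$. This ball is strictly convex and conformal to a hemisphere. In both cases the pair is admissible.

A handle of index $m$ is removed by deleting a neighbourhood of its cocore, which is a properly embedded disc of codimension $m\geq j+2$. We remove the handles in reverse order, each time making the cocore symmetric and applying Proposition \ref{neck}. The result is an admissible pair on a manifold with corners whose rounding is $W$.

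Each face has a defining function that is strictly convex near the face. A regularized maximum of these functions rounds the corners from the inside. It gives a strictly convex smooth boundary, unchanged away from the corners. Now apply Proposition \ref{closing}.
\end{proof}

\section{$k$-core metrics}

Apply Proposition \ref{closing} to the round ball above, with $\phi=1$ and the trivial bundle and connection. We obtain a convex hypersurface in $D^b\times\R^{p+1}$, which we denote by $S^n_\epsilon$. It is $O(b)\times O(p+1)$-invariant and has non-negative sectional curvature. Its metric therefore has the form
\[dt^2+f(t)^2ds_{b-1}^2+h(t)^2ds_p^2,\qquad t\in[0,T],\]
where $f$ and $h$ are concave and $f(0)=h(T)=0$. By a \emph{half} of $S^n_\epsilon$ we mean the $n$-disc obtained by replacing $S^{b-1}$ with a closed hemisphere.

\begin{lemma}\label{core}
Let $b\ge3$. If a closed manifold $M^n$ with $Ric_k>0$ contains an isometric copy of a half of $S^n_\epsilon$, up to scale, then $M$ admits a $k$-core metric.
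\end{lemma}

\begin{proof}
We turn an isotopy of boundary metrics into a neck, as Perelman \cite{Pe} and Burdick \cite{Bu2} do for positive Ricci curvature. Let $J$ be the closure of the complement of the half. Its boundary is totally geodesic, with metric $\gamma_0=dt^2+f^2ds_{b-2}^2+h^2ds_p^2$.

Interpolate linearly from $f$ and $h$ to $\frac{2T}\pi\sin\frac{\pi t}{2T}$ and $\frac{2T}\pi\cos\frac{\pi t}{2T}$. This gives metrics $\gamma_s$, $s\in[0,1]$, with $\gamma_1$ round. For $s>0$ the warping functions are strictly concave, with non-zero third derivative where they vanish, so $\gamma_s$ has positive sectional curvature. After a $C^2$-small perturbation, $J$ has boundary metric $\gamma_{s_0}$ for some $s_0>0$ and $\II\geq\nu$ for some $\nu>0$, which we may decrease.

Let $s(r)$, $r\geq1$, equal $s_0$ near $r=1$ and equal $1$ for large $r$, with $r|s'|+r^2|s''|\le\eta$. Such a function exists for every $\eta>0$. Consider the metric
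\[dr^2+\nu^2r\,\gamma_{s(r)}.\]
The shape operator of its slices is $(2r)^{-1}\mathrm{Id}+O(\eta/r)$. Planes containing $\partial_r$ have curvature $\frac14r^{-2}+O(\eta r^{-2})$. For small $\nu$, the Gauss equation shows that planes tangent to a slice have curvature at least $c\nu^{-2}r^{-1}$. By the Codazzi equation, the mixed terms are $O(\eta\nu^{-1}r^{-3/2})$. So the metric has positive sectional curvature for small $\eta$.

After scaling, the boundary $r=1$ has metric $\gamma_{s_0}$ and $\II=-\nu/2$, so we can glue it to $J$ by Theorem \ref{gluing}. For large $r$ the slices are round and convex. Beyond one such slice, we continue the concave warping function so as to close up with a positively curved disc. The identification of $\partial J$ with the round sphere extends over the half that was removed. Hence the closed manifold is $M$, and a final rescaling gives a $k$-core metric.
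\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{main}]
Fix a closed half of the round ball $D^b$. At each stage it can be shrunk by an isotopy into a small neighbourhood of a boundary point. We can therefore choose every cocore to avoid it, and leave the pair unchanged near it. Choose the connection on $\xi$ to be trivial there. Then $M_\epsilon$ contains a half of $S_\epsilon^n$, and Lemma \ref{core} applies.
\end{proof}

\subsection{Sphere bundles and homotopy types}

\begin{lemma}\label{handles}
Let $b\geq6$, and let $W$ be a compact $j$-connected $b$-dimensional submanifold of the interior of $D^b$ with connected and simply-connected boundary. Then $D^b$ is obtained from $W$ by attaching handles of index at least $j+2$.
\end{lemma}

\begin{proof}
The closure $C$ of the complement is simply-connected by van Kampen's theorem, and $H_i(C,\partial W)\cong\tilde H_{i-1}(W)=0$ for $i\le j+1$. A simply-connected cobordism of dimension at least $6$ between simply-connected manifolds has a handle decomposition with only those handles required by its relative homology \cite{Sm}. The claim follows.
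\end{proof}

\begin{proof}[Proof of Theorem \ref{bundles}]
The condition is necessary by \cite[Proposition 1.4]{RW3}. Suppose conversely that $E$ is $j$-connected, where $j=n-k$. The bundle has a section, so the base $X$ is $j$-connected too. In particular $j\le q-1$.

Embed $X$ in $D^{2q}$ with normal bundle $\nu$, and let $W$ be a closed tubular neighbourhood. If $q\geq3$, then Lemma \ref{handles} applies. If $q=2$, then $X=S^2$ and $j=1$, and the conclusion of the lemma holds for the standard embedding.

As $p\geq2q$, the vector bundle defining $E$ splits as $\nu\oplus\xi$, where $\xi$ has rank $p+1-q\geq j+2$. If we pull $\xi$ back to $W$, then $\partial D(\xi)=E$. Theorem \ref{main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
Put $j=n-k$ and $b=k-1$. If $L$ is contractible, take $M=S^n$. Otherwise $d\geq j+1$, and $b=n-j-1\geq2d-j\geq j+2$. We claim that there is a compact $b$-manifold $W\simeq L$ from which $D^b$ is obtained by attaching handles of index at least $j+2$.

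Suppose first that $d\geq j+3$, so that $b\geq d+3\geq7$. We use Wall's embedding theorem \cite{Wa}. It states that, for $d\le b-3$, a $(2d-b+1)$-connected map from a finite $d$-complex to a $b$-manifold is homotopic to a homotopy equivalence onto a compact codimension-zero submanifold $W$ with $\pi_1(\partial W)\cong\pi_1(W)$. The constant map $L\to D^b$ is $(j+1)$-connected, and $2d-b+1\le j+1$. The claim then follows from Lemma \ref{handles}.

If $d\le j+2$, then $L$ is homotopy equivalent to a wedge of spaces of the forms
\[S^{j+1},\qquad S^{j+2},\qquad S^{j+1}\cup_\ell e^{j+2}.\]
The last two occur only if $d=j+2$, in which case $b\geq j+4$. Let $L^*$ be the corresponding wedge of the spaces
\[S^{b-j-2},\qquad S^{b-j-3},\qquad S^{b-j-3}\cup_\ell e^{b-j-2}.\]
It embeds as a polyhedron in $S^b$; for the Moore spaces, suspend an embedding of a $2$-complex in $S^5$. Let $W$ be the complement of an open regular neighbourhood of $L^*$. Then $S^b$ is obtained from $W$ by attaching handles of index at least $b-\dim L^*\geq j+2$, and omitting one $b$-handle gives $D^b$. Moreover $W$ is simply-connected, and it has the homology of $L$ by Alexander duality. This homology lies in degrees $j+1$ and $j+2$ and is free in the latter, so it determines the homotopy type. This proves the claim.

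By Theorem \ref{main}, the $n$-manifold $M=\partial(W\times D^{j+2})$ has a $k$-core metric. It is simply-connected, and
\[H_i(W\times D^{j+2},M)\cong H^{n+1-i}(L)=0\qquad\text{for }i\le n-d.\]
Hence $M\to W\times D^{j+2}\simeq L$ is $(n-d)$-connected.
\end{proof}

\subsection{Plumbing}

We recall the generalized surgery theorem of Reiser and Wraith. Here $D_R^{q+1}$ is a ball of radius $R$ in the unit sphere.

\begin{theorem}[{\cite[Theorem 4.2]{RW3}}]\label{surgery}
Let $p,q\geq2$ and $k\geq\max\{p+2,q+2,q+k_2\}$. Let $E$ be a linear $S^q$-bundle over a closed manifold $X^{p+1}$ with a $k_2$-core metric. For all small $r>0$ there is a $\kappa>0$, depending only on these data and on $R$ and $r$, with the following property. Suppose that $M^{p+q+1}$ has $Ric_k>0$ and contains an isometric copy of $S^p(\rho)\times D_R^{q+1}$ with $\rho<\kappa$. Then replacing this copy by $E|_{X\setminus D^{p+1}}$ gives a manifold with $Ric_k>0$. Outside the gluing area, the metric is a multiple of the given metric on $M$, and a submersion metric with totally geodesic round fibres of radius $r$ on $E$.
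\end{theorem}

\begin{proof}[Proof of Theorem \ref{plumbing}]
Choose a root of the tree. By symmetry we may assume that its base has dimension $p+1$. The sphere bundle at the root is obtained from $S^n=\partial(D^{q+1}\times D^{p+1})$ by the operation of Theorem \ref{surgery} along a standard $S^p\times D^{q+1}$. As in \cite[proof of Theorem D]{RW3}, each further vertex corresponds to the same operation along a fibre of the preceding sphere bundle, with the roles of $p$ and $q$ alternating.

By \cite[Corollary 4.4]{RW3}, we can deform each core metric to have constant curvature $1$ near the points over which these fibres lie. We choose the connections to be flat there. We then choose the fibre radii successively, from the leaves to the root, small enough for Theorem \ref{surgery} to apply.

For the initial sphere we take $S^n_\epsilon$ with $b=q+1$. It has $Ric_k>0$ by Proposition \ref{closing}, since $j=n-k\le\min\{p,q\}-1$. Outside a fixed half, it contains a copy of $S^p(\epsilon)\times D_R^{q+1}$ with $R$ independent of $\epsilon$. For small $\epsilon$ all the operations can therefore be performed. The resulting metric on $\partial P$ contains a scaled half of $S^n_\epsilon$, and Lemma \ref{core} applies.
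\end{proof}

\section{Fundamental groups}

In this section $j=1$ and $p=2$. We call a compact connected manifold $W$ \emph{good} if $\partial(W\times D^3)$ has a metric of positive Ricci curvature which is invariant under the action of $O(3)$ on $D^3$.

We will realize central extensions by circle bundles. In general this is obstructed by a class in $H^3(W;\Z)$. The next lemma allows us to discard that class without increasing the dimension.

\begin{lemma}\label{remove}
If $W$ is good and is obtained from $W'$ by attaching handles of index at least $3$, then $W'$ is good.
\end{lemma}

\begin{proof}
Let $M=\partial(W\times D^3)$. The fixed set $F=\partial W$ has codimension $3$, with equivariantly trivial normal bundle. If it is non-empty, apply Lemma \ref{normal} to $F\subseteq M$, taking $p=0$ and $u=0$ in that lemma. Its proof is $O(3)$-equivariant. We obtain an invariant metric of positive Ricci curvature on $M\setminus F$, which near $F$ is a constant multiple of
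\[e^{-2\Lambda r}(g_F+dr^2+r^2ds_2^2).\]

The isotropy group $O(2)$ acts irreducibly on the tangent space of an orbit and trivially on its normal space. Hence any invariant metric on $M\setminus F=W^\circ\times S^2$ has the form $g+\phi^2ds_2^2$. The Ricci curvature in directions tangent to $W$ does not involve the curvature of the fibre, so $(g,\phi)$ is positive. By the displayed formula, it is admissible on $\{r\geq r_0\}\cong W$ for small $r_0$.

We now remove the handles and apply Proposition \ref{closing}, exactly as in the proof of Theorem \ref{main}. With the trivial bundle and connection, the resulting metric is $O(3)$-invariant.
\end{proof}

The following is the construction of B\'erard-Bergery \cite{BB} and of Gilkey, Park and Tuschmann \cite{GPT}. We include the proof because we need the metric to be invariant.

\begin{lemma}\label{circle}
If $W$ is good, then so is the total space of any principal circle bundle over $W$ with non-zero real Euler class.
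\end{lemma}

\begin{proof}
Pull the bundle back to $M=\partial(W\times D^3)$. The $O(3)$-action lifts. The real Euler class remains non-zero, since $M\to W$ has a section. By averaging, choose an invariant connection form $\theta$ with harmonic curvature $\Omega\neq0$.

Let $c>0$ be the mean value of $\frac14|\Omega|^2$, where $|\Omega|^2=\sum_{a,b}\Omega_{ab}^2$. Let $v$ be an invariant solution of $\Delta v=\frac14|\Omega|^2-c$. Consider the invariant metric $g_M+\ell^2\theta^2$ with $\ell=\epsilon e^{\epsilon^2v}$. Its horizontal Ricci curvature is $Ric_M+O(\epsilon^2)$, and its vertical Ricci curvature is
\[-\frac{\Delta\ell}\ell+\frac14\ell^2|\Omega|^2=c\epsilon^2+O(\epsilon^4).\]
The mixed terms are $\pm\frac12\ell^{-2}d^*(\ell^3\Omega)=O(\epsilon^3)$. So the Ricci curvature is positive for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Let $\Gamma$ be a finite group having a central series with $s$ cyclic quotients. We show by induction that $\Gamma$ is the fundamental group of a good manifold $W$ of dimension $s+2$. This suffices, since $\partial(W\times D^3)=W\times S^2\cup\partial W\times D^3$ has the same fundamental group as $W$.

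For $s=0$ take $W=S^2$. For $s=1$, Lemma \ref{circle} shows that the lens space $L(|\Gamma|,1)$ is good.

Let $s\geq2$, and let $\langle z\rangle\cong\Z/m$ be the first term of the series. By induction there is a good manifold $W$ of dimension $s+1\geq3$ with $\pi_1(W)=\Gamma/\langle z\rangle$. Choose a handle decomposition of $W$ with one $0$-handle, and add a cancelling pair of handles of indices $2$ and $3$. Let $W'$ be the union of the handles of index at most $2$. It is good by Lemma \ref{remove}. Moreover $W'\simeq K\vee S^2$, where $K$ is the $2$-complex of a presentation $\langle x_a\mid r_c\rangle$ of $\Gamma/\langle z\rangle$.

Lift each generator $x_a$ to $\Gamma$. Evaluating the relator $r_c$ on these lifts gives $z^{e_c}$ for some integer $e_c$. Since $K\vee S^2$ has no $3$-cells, the clutching degrees of a circle bundle over its $2$-cells can be prescribed freely. Let $W''\to W'$ be the principal circle bundle with degree $e_c$ on the cell $c$ and degree $m$ on $S^2$. With the appropriate sign convention,
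\[\pi_1(W'')=\bigl\langle x_a,\zeta\ \big|\ [x_a,\zeta]=1,\ r_c=\zeta^{e_c},\ \zeta^m=1\bigr\rangle.\]
This group maps onto $\Gamma$, and its order is at most $m\,|\Gamma/\langle z\rangle|=|\Gamma|$. Hence it is isomorphic to $\Gamma$. The real Euler class is non-zero on $S^2$, so $W''$ is good by Lemma \ref{circle}. It has dimension $s+2$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{families}]
That (i) implies (ii) is the theorem of Kapovitch and Wilking \cite{KW} quoted in the introduction.

For the converse, let $N\subseteq\Gamma$ be nilpotent of length at most $s$ and index $l\le m$. The proof of Theorem \ref{groups} allows trivial quotients in the series. So $N$ acts freely and isometrically on a closed simply-connected Ricci-positive manifold $Y$ of dimension $s+4$. The group $\Gamma$ acts isometrically, by right translation of the argument, on
\[Z=\{F\colon\Gamma\to Y\mid F(h\gamma)=hF(\gamma)\text{ for all }h\in N,\ \gamma\in\Gamma\}\cong Y^l.\]
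It also acts on $SU(m+1)$ by left translation, through its permutation action on the cosets of $N$ and an embedding of the symmetric group.

An element which moves some coset has no fixed point on $SU(m+1)$. A non-trivial element which fixes all cosets lies in $N$, so it moves $F(1)$ for every $F\in Z$. Thus $\Gamma$ acts freely and isometrically on
\[Z\times SU(m+1)\times(S^{s+4})^{m-l}.\]
This manifold is simply-connected and Ricci-positive, and its dimension depends only on $m$ and $s$. Its quotient by $\Gamma$ is the required manifold.
\end{proof}

\begin{thebibliography}{HNW}

\bibitem[BH]{BH} C. B\"ar, B. Hanke, \textit{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. \textbf{75} (2022), 1377--1415.

\bibitem[BB]{BB} L. B\'erard-Bergery, \textit{Certains fibr\'es \`a courbure de Ricci positive}, C. R. Acad. Sci. Paris S\'er. A \textbf{286} (1978), 929--931.

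\bibitem[BNS]{BNS} E. Bru\`e, A. Naber, D. Semola, \textit{Compact manifolds with unbounded nilpotent fundamental groups and positive Ricci curvature}, arXiv:2504.09603 (2025).

\bibitem[Bu1]{Bu1} B. L. Burdick, \textit{Ricci-positive metrics on connected sums of projective spaces}, Differential Geom. Appl. \textbf{62} (2019), 212--233.

\bibitem[Bu2]{Bu2} B. L. Burdick, \textit{Metrics of positive Ricci curvature on the connected sums of products with arbitrarily many spheres}, Ann. Global Anal. Geom. \textbf{58} (2020), 433--476.

\bibitem[GPT]{GPT} P. B. Gilkey, J. Park, W. Tuschmann, \textit{Invariant metrics of positive Ricci curvature on principal bundles}, Math. Z. \textbf{227} (1998), 455--463.

\bibitem[GL]{GL} M. Gromov, H. B. Lawson, \textit{Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. (2) \textbf{111} (1980), 209--230.

\bibitem[HNW]{HNW} E. Hupp, A. Naber, K.-H. Wang, \textit{Lower Ricci curvature and nonexistence of manifold structure}, Geom. Topol. \textbf{29} (2025).

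\bibitem[KW]{KW} V. Kapovitch, B. Wilking, \textit{Structure of fundamental groups of manifolds with Ricci curvature bounded below}, arXiv:1105.5955 (2011).

\bibitem[Li]{Li} W.-Q. Li, \textit{Positive Bakry--\'Emery Ricci curvature on homotopy spheres}, arXiv:2608.24394 (2026).

\bibitem[Pe]{Pe} G. Perelman, \textit{Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers}, Comparison Geometry, MSRI Publ. \textbf{30} (1997), 157--163.

\bibitem[RT]{RT} P. Reiser, F. Tripaldi, \textit{Surgery and positive Bakry--\'Emery Ricci curvature}, arXiv:2410.18859 (2024).

\bibitem[RW1]{RW1} P. Reiser, D. J. Wraith, \textit{Intermediate Ricci curvatures and Gromov's Betti number bound}, J. Geom. Anal. \textbf{33} (2023), 364.

\bibitem[RW2]{RW2} P. Reiser, D. J. Wraith, \textit{A generalization of the Perelman gluing theorem and applications}, arXiv:2308.06996 (2023).

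\bibitem[RW3]{RW3} P. Reiser, D. J. Wraith, \textit{Positive intermediate Ricci curvature on connected sums}, arXiv preprint (October 2023).

\bibitem[SY]{SY} J.-P. Sha, D. Yang, \textit{Positive Ricci curvature on the connected sums of $S^n\times S^m$}, J. Differential Geom. \textbf{33} (1991), 127--137.

\bibitem[Sm]{Sm} S. Smale, \textit{On the structure of manifolds}, Amer. J. Math. \textbf{84} (1962), 387--399.

\bibitem[Wa]{Wa} C. T. C. Wall, \textit{Classification problems in differential topology. IV. Thickenings}, Topology \textbf{5} (1966), 73--94.

\bibitem[Wu]{Wu} H. Wu, \textit{Manifolds of partially positive curvature}, Indiana Univ. Math. J. \textbf{36} (1987), 525--548.

\end{thebibliography}

\end{document}
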